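\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\CM}{C^\infty(M)}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\mathrm{rank}\,}
\newcommand{\tC}{\tilde C}
\newcommand{\tH}{\tilde H}

\begin{document}
\title{The classification of pre-symplectic algebroids and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
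\maketitle

\begin{abstract}
In this paper, we strengthen the two basic theorems of Liu, Sheng and Bai on pre-symplectic algebroids. We obtain their correspondence with symplectic Lie algebroids from a weaker axiom, and extend it to twisted structures. Then we remove the exactness hypothesis from their classification, making no assumption on the anchor or on the base. The flat connection is replaced by a skeleton. A skeleton comes from a pre-symplectic algebroid if and only if a class in its fourth cohomology group vanishes, and in that case the third cohomology group classifies the realizations. Finally, we give a complete set of invariants for germs of arbitrary pre-symplectic algebroids. It follows that a Poisson structure with semisimple linear part is locally induced by a pre-symplectic algebroid if and only if it is linearizable.
\end{abstract}

\section{Introduction}

By a theorem of Chu \cite{Chu}, the bracket of a symplectic Lie algebra is the commutator of a left-symmetric multiplication. Left-symmetric algebras also occur as quotients of symplectic Lie algebras by Lagrangian ideals. Baues and Cort\'es \cite{BC} classified the corresponding extensions by a cohomology group. Isotropic ideals satisfying additional assumptions are treated by the method of double extension, see \cite{BC,DM}.

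Symplectic Lie algebroids were introduced by Nest and Tsygan \cite{NT} for the purpose of deformation quantization. In \cite{LSB}, Liu, Sheng and Bai found the multiplication that underlies them, and called the resulting structure a pre-symplectic algebroid. They proved that the commutator identifies pre-symplectic algebroids with symplectic Lie algebroids. They also classified the exact ones, whose anchor is surjective with Lagrangian kernel. The base is then a flat manifold $(M,\nabla)$, and the invariant is a class in a group $\tH^3(T_\nabla M)$. For Courant algebroids, the analogous classification has been extended to transitive anchors by \v Severa and Bressler \cite{Bressler}, and to regular anchors by Chen, Sti\'enon and Xu \cite{CSX}. To our knowledge, no such extension has been given for pre-symplectic algebroids.

In this paper, we first compute the failure of the associator axiom of \cite{LSB}, and find that it is the transpose of the Jacobiator. We deduce that the correspondence holds as soon as the skew-symmetrized associator is a Hamiltonian section, with no formula prescribed for its Hamiltonian (Theorem \ref{thm:weak}). We also extend the correspondence to structures with a nonzero Jacobiator (Theorem \ref{thm:twisted}).

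Then we prove our main result, Theorem \ref{thm:main}, which applies to every pre-symplectic algebroid $E$ and every ideal $\cK$ in it. One can always take for $\cK$ the kernel of the anchor, whose rank is allowed to jump. The skeleton $\cS$ of $(E,\cK)$ records the anchored symplectic vector bundle, the quotient bracket and the action on $\cK$. In the exact case it amounts to the flat connection. We show that $\cS$ is realized if and only if a class
$$o(\cS)\in\tH^4(\cS)$$
vanishes, and that the equivalence classes of realizations then form an affine space over $\tH^3(\cS)$. The obstruction is absent in the exact case, but it can be nonzero for a surjective anchor with a kernel of rank one. For surjective anchors, a long exact sequence expresses both groups through a local system and a foliation (Theorem \ref{thm:les}). For isotropic ideals, we obtain the solution of the inverse problem of symplectic reduction (Theorem \ref{thm:iso}). Its Lagrangian case already contains the classification theorems of \cite{LSB} and \cite{BC}. The method follows the obstruction theory of Lie algebroid extensions \cite{Mac} and of twisted Courant algebroids \cite{HS,LSX}.

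The global classification is relative to the skeleton, as the one in \cite{LSB} is relative to $\nabla$. We do not classify skeleta globally, a problem which contains the classification of symplectic manifolds. Locally, however, we obtain an absolute classification. Germs of pre-symplectic algebroids correspond bijectively to triples consisting of a Lie algebroid germ whose anchor vanishes at the base point, a relative cohomology class of degree two and a nonnegative integer (Theorem \ref{thm:local}). The closest earlier results are the Darboux--Moser--Weinstein and coisotropic embedding theorems of Lin, Loizides, Sjamaar and Song \cite{LLSS}; see also \cite{Klaasse}. Our model adapts their symplectization, in which the 2-form has constant rank, to an arbitrary closed 2-form.

We give two applications. Rankin \cite{Rankin} found obstructions for a Poisson structure to be induced by a symplectic Lie algebroid with almost injective anchor. We allow all anchors, and obtain a necessary and sufficient condition at a zero with semisimple linear part. We also show that Chu's theorem in its literal form fails for symplectic Lie algebroids even locally.

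Section 2 collects the background. Section 3 is devoted to the correspondence, Section 4 to the global classification, and Section 5 to the local classification and its applications.

All manifolds are smooth and connected, and all vector bundles have finite rank. An isomorphism may cover a diffeomorphism of the bases.

\section{Preliminaries}

\subsection*{$\bullet$ Lie algebroids and almost Lie algebroids}

A {\bf skew algebroid} is a vector bundle $E\to M$ with a bundle map $\rho:E\to TM$ and a skew-symmetric bracket on $\Gamma(E)$ such that $[e_1,fe_2]=f[e_1,e_2]+\rho(e_1)(f)e_2$. It is an {\bf almost Lie algebroid} if $\rho$ preserves brackets. The operators $\dd$ and $\cL_e$ on $\Omega(E)=\Gamma(\wedge E^*)$ are given by the usual formulas. The Jacobiator $J(e_1,e_2,e_3)=[e_1,[e_2,e_3]]+c.p.$ satisfies
\begin{equation}\label{eq:Jf}
J(e_1,e_2,fe_3)=fJ(e_1,e_2,e_3)+\big([\rho(e_1),\rho(e_2)]-\rho[e_1,e_2]\big)(f)e_3.
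\end{equation}
A {\bf Lie algebroid} is a skew algebroid with $J=0$. By \eqref{eq:Jf}, it is an almost Lie algebroid.

In an almost Lie algebroid, $J$ is a tensor, $\rho\circ J=0$ and $\cL_e\dd f=\dd(\rho(e)f)$. The derivation $\dd^2$ kills functions and sends a 1-form $\alpha$ to $-\alpha\circ J$. Given $e_0,\dots,e_3$, let $J_i$ be the Jacobiator of the three sections other than $e_i$. Then for every 2-form $\omega$ we have
\begin{equation}\label{eq:d2}
\dd^2\omega(e_0,e_1,e_2,e_3)=\sum_i(-1)^i\omega(J_i,e_i),
\end{equation}
and the identity $\dd(\dd^2\alpha)=\dd^2(\dd\alpha)$ gives
\begin{equation}\label{eq:bianchi}
\sum_i(-1)^i[e_i,J_i]+\sum_{i<j}(-1)^{i+j}J([e_i,e_j],e_0,\dots,\hat e_i,\dots,\hat e_j,\dots,e_3)=0.
\end{equation}

We use two standard facts about a Lie algebroid $E$. The first is the {\bf splitting theorem} of Dufour, Fernandes and Weinstein, see \cite{BLM}. Near any point $m$, $E$ is isomorphic to a product $A\times TV$ over $N\times V$, where $V$ is a vector space and $A\to N$ is a Lie algebroid whose anchor vanishes at $m$. The second is {\bf Moser's argument}, see \cite{LLSS}. A time-dependent section $e_t$ generates automorphisms $\Phi_t$ covering the flow of $\rho(e_t)$, with $\frac{d}{dt}\Phi_t^*=\Phi_t^*\cL_{e_t}$. If the forms $\omega_t=\omega_0+t\,\dd\lambda$ are closed and nondegenerate and $\iota_{e_t}\omega_t=-\lambda$, then $\Phi_t^*\omega_t=\omega_0$ wherever the flow is defined.

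\subsection*{$\bullet$ Left-symmetric algebroids}

A {\bf left-symmetric algebroid} \cite{LSBC} can be described as a Lie algebroid $F$ with a flat torsion-free $F$-connection $(x,y)\mapsto x\cdot y$ on $F$. The dual connection gives a differential $\delta$ on $C^{n+1}(F)=\Omega^n(F,F^*)$. The group $\tH^3(F)$ of \cite{LSB} is the space of cocycles in $C^3(F)$ with zero cyclic sum, modulo the coboundaries of the symmetric elements of $C^2(F)$. A flat manifold $(M,\nabla)$ gives the left-symmetric algebroid $T_\nabla M$.

\subsection*{$\bullet$ Pre-symplectic algebroids}

Let $E\to M$ be a vector bundle with a bundle map $\rho:E\to TM$ and a nondegenerate form $\omega\in\Gamma(\wedge^2E^*)$. Write $\omega^\sharp(e)=\omega(e,\cdot)$, and define the Hamiltonian section $Df$ by $\omega(Df,e)=\rho(e)f$. For an $\R$-bilinear multiplication $\star$ on $\Gamma(E)$, put
\begin{align*}
[e_1,e_2]&=e_1\star e_2-e_2\star e_1,\\
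\Delta(e_1,e_2,e_3)&=e_1\star(e_2\star e_3)-e_2\star(e_1\star e_3)-[e_1,e_2]\star e_3,\\
T(e_1,e_2,e_3)&=\omega([e_1,e_2],e_3)+\omega(e_1,e_2\star e_3)-\omega(e_2,e_1\star e_3).
\end{align*}
Thus $\Delta$ is the associator, skew-symmetrized in the first two arguments.

\begin{defi}{\rm\cite{LSB}}
The multiplication $\star$ is {\bf invariant} if
\begin{equation}\label{eq:inv}
\omega(e_1\star e_2,e_3)=\rho(e_1)\omega(e_2,e_3)+\tfrac12\rho(e_3)\omega(e_1,e_2)-\omega(e_2,[e_1,e_3]).
\end{equation}
If moreover $\Delta=\frac16DT$, then $(E,\star,\rho,\omega)$ is a {\bf pre-symplectic algebroid}.
\end{defi}

A {\bf symplectic Lie algebroid} is a Lie algebroid with a nondegenerate closed 2-form $\omega$. It induces a Poisson structure $\pi$ on $M$ by $\{f,g\}=\omega(Df,Dg)$.

\section{Twisted pre-symplectic algebroids and twisted symplectic Lie algebroids}

In this section, we fix $(E,\rho,\omega)$ and compare the defect of an invariant multiplication with the Jacobiator of its commutator. The first lemma is implicit in \cite{LSB}.

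\begin{lem}\label{lem:inv}
The commutator is a bijection from invariant multiplications onto skew algebroid brackets with anchor $\rho$ and $\dd\omega=0$. Its inverse is given by \eqref{eq:inv}.
\end{lem}
\pf For a skew-symmetric bracket, the right hand side of \eqref{eq:inv} is $\CM$-linear in $e_3$ exactly when the Leibniz rule holds. In that case \eqref{eq:inv} defines a multiplication, and skew-symmetrization gives $\omega(e_1\star e_2-e_2\star e_1-[e_1,e_2],e_3)=\dd\omega(e_1,e_2,e_3)$. \qed

\begin{pro}\label{pro:defect}
If $\star$ is invariant and $\rho$ preserves brackets, then
\begin{equation}\label{eq:defect}
\omega\big(\Delta(e_1,e_2,e_3)-\tfrac16DT(e_1,e_2,e_3),e_4\big)=\omega\big(J(e_1,e_2,e_4),e_3\big).
\end{equation}
\end{pro}
\pf Write $\omega_{ij}=\omega(e_i,e_j)$ and
$$u=\rho(e_1)\omega_{23}-\rho(e_2)\omega_{13},\quad v=\omega([e_1,e_2],e_3),\quad w=\omega(e_1,e_2\star e_3)-\omega(e_2,e_1\star e_3).$$
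By \eqref{eq:inv}, $\omega(e_1,e_2\star e_3)=\rho(e_2)\omega_{13}-\frac12\rho(e_1)\omega_{23}+v$. Hence $w=2v-\frac32u$ and $T=v+w=3(u+w-v)$. Equation \eqref{eq:inv} also reads $\omega^\sharp(e_1\star e_2)=\cL_{e_1}\omega^\sharp(e_2)+\frac12\dd\omega_{12}$. Therefore,
$$\omega^\sharp\Delta(e_1,e_2,e_3)=\big([\cL_{e_1},\cL_{e_2}]-\cL_{[e_1,e_2]}\big)\omega^\sharp(e_3)+\tfrac12\dd(u+w-v).$$
The last term is $\frac16\omega^\sharp(DT)$, and the value of the first term on $e_4$ is $-\omega(e_3,J(e_1,e_2,e_4))$. \qed

\begin{thm}\label{thm:weak}
For an invariant multiplication $\star$, the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $(E,\star,\rho,\omega)$ is a pre-symplectic algebroid;
\item[\rm(ii)] every section $\Delta(e_1,e_2,e_3)$ lies in the image of $D$;
\item[\rm(iii)] $(E,[\cdot,\cdot],\rho,\omega)$ is a symplectic Lie algebroid.
\end{itemize}
\end{thm}
\pf The equivalence of (i) and (iii) is the theorem of \cite{LSB}. Here (iii) implies (i) by \eqref{eq:defect}, and (i) implies (ii) trivially. Assume (ii). Since $J=\Delta+c.p.$, the values of $J$ lie in the image of $D$.

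Suppose that $X=[\rho(e_1),\rho(e_2)]-\rho[e_1,e_2]$ is nonzero at $m$. By \eqref{eq:Jf}, the equation $J(e_1,e_2,e)=e'$ for $e$ is a linear ordinary differential equation along $X$, so it is solvable near $m$ for every $e'$. Thus every germ of a section at $m$ has the form $Df$. The $s$-jet of $Df$ depends linearly on the $(s+1)$-jet of $f$. This is a contradiction, because $\rk E\geq2$ and $2\binom{n+s}{n}>\binom{n+s+1}{n}$ for $s\geq n=\dim M$. Hence $\rho$ preserves brackets.

By \eqref{eq:defect}, $\Delta_0=\Delta-\frac16DT$ is now a tensor. Both $\alpha=\omega^\sharp\Delta_0(e_1,e_2,e_3)$ and $f\alpha=\omega^\sharp\Delta_0(fe_1,e_2,e_3)$ are exact, so $\dd f\wedge\alpha=0$ for all $f$. If $\rk\rho_m\geq2$, this gives $\alpha_m=0$, and so $J_m=0$. If $\rk\rho_m\leq1$, we use that the exact form $\alpha$ vanishes on $\ker\rho_m$. By \eqref{eq:defect}, the alternating trilinear map $J_m$ factors through $E_m/\ker\rho_m$, and again $J_m=0$. Together with Lemma \ref{lem:inv}, this proves (iii). \qed

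\medskip
An {\bf ideal} of a skew algebroid is a $\CM$-submodule $\cK\subset\Gamma(E)$ with $\rho(\cK)=0$ and $[\Gamma(E),\cK]\subset\cK$. It need not be the space of sections of a subbundle. Ideals of an invariant multiplication are taken with respect to its commutator. If $\rho$ preserves brackets, the sections annihilated by $\rho$ form an ideal, which we denote by $\ker\rho$.

\begin{defi}
Let $(E,[\cdot,\cdot],\rho)$ be an almost Lie algebroid with $\dd\omega=0$, and $\cK$ an ideal such that $\cF=\Gamma(E)/\cK$ is a Lie algebra. It is a {\bf $\cK$-twisted symplectic Lie algebroid} if $J(e_1,e_2,k)=0$ for all $k\in\cK$.

Let $\star$ be an invariant multiplication whose commutator is preserved by $\rho$, and $\cK$ an ideal such that $\Gamma(E)/\cK$ is a Lie algebra. Then $(E,\star,\rho,\omega)$ is a {\bf $\cK$-twisted pre-symplectic algebroid} if $\omega(\Delta(e_1,e_2,e_3),k)=0$ for all $k\in\cK$.
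\end{defi}

\begin{thm}\label{thm:twisted}
The commutator is a bijection from $\cK$-twisted pre-symplectic algebroids onto $\cK$-twisted symplectic Lie algebroids. The pre-symplectic algebroids having $\cK$ as an ideal are exactly the $\cK$-twisted ones with $J=0$.
\end{thm}
\pf For $k\in\cK$ we have $\omega(DT,k)=0$. So \eqref{eq:defect} gives $\omega(\Delta(e_1,e_2,e_3),k)=\omega(J(e_1,e_2,k),e_3)$. Now apply Lemma \ref{lem:inv} and Theorem \ref{thm:weak}. \qed

\medskip
From now on, we pass freely between a multiplication and its bracket.

\section{Classification of pre-symplectic algebroids}

In this section, we first prove the classification theorem in general. Then we make it explicit when the ideal is a subbundle.

\subsection{Skeleta and the obstruction class}

\begin{defi}
The {\bf skeleton} of a $\cK$-twisted pre-symplectic algebroid is
$$\cS=(E,\rho,\omega,\cK,[\cdot,\cdot]_\cF,\nabla),$$
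where $[\cdot,\cdot]_\cF$ is the bracket of $\cF=\Gamma(E)/\cK$ and $\nabla_ek=[e,k]$ for $e\in\Gamma(E)$, $k\in\cK$. A {\bf realization} of $\cS$ is a pre-symplectic algebroid with skeleton $\cS$. Two realizations are {\bf equivalent} if they are related by a base-preserving isomorphism inducing the identity on $\cK$ and on $\cF$.
\end{defi}

\begin{rmk}
Every pre-symplectic algebroid has a canonical skeleton, with $\cK=\ker\rho$. In this case $\cF$ is a Lie algebra of vector fields, so $\nabla$ is the only datum beyond $(E,\rho,\omega)$.

Once $\nabla$ is given, the condition $J(e_1,e_2,k)=0$ reads $\nabla_{[e_1,e_2]}=[\nabla_{e_1},\nabla_{e_2}]$. So all the conditions for a bracket to be twisted with a prescribed skeleton are inhomogeneous linear equations, involving no derivatives of its structure functions. See Proposition \ref{pro:explicit}.
\end{rmk}

Fix a skeleton $\cS$ and a twisted bracket inducing it. The {\bf center} of $\cS$ is the module
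$$\cZ=\{z\in\cK\mid \nabla_kz=0\ \text{and}\ \omega(z,k)=0\ \text{for all}\ k\in\cK\}.$$
Let $\Omega^n(\cF)$ and $\Omega^n(\cF,\cZ)$ be the spaces of alternating $\CM$-multilinear maps on $\cF$ with values in $\CM$ and in $\cZ$. We view them as tensors on $E$ that vanish whenever an argument lies in $\cK$. For $\varphi\in\Omega^n(\cF,\cZ)$, define $\vartheta\wedge\varphi\in\Omega^{n+1}(\cF)$ by
$$(\vartheta\wedge\varphi)(e_0,\dots,e_n)=\sum_i(-1)^i\omega\big(\varphi(e_0,\dots,\hat e_i,\dots,e_n),e_i\big).$$
This is the exterior product with the 1-form $\vartheta(e)=\omega(\cdot,e)$, which takes values in the dual module of $\cZ$.

\begin{lem}\label{lem:complex}
The operation $\nabla$ induces a representation of $\cF$ on $\cZ$. Its Chevalley--Eilenberg differential $\delta$ satisfies
\begin{equation}\label{eq:chain}
\dd(\vartheta\wedge\varphi)=-\vartheta\wedge\delta\varphi.
\end{equation}
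\end{lem}
\pf Let $z\in\cZ$ and $k\in\cK$. The identity $J(e,k,z)=0$ gives $[k,[e,z]]=0$, and $\dd\omega(e,z,k)=0$ gives $\omega([e,z],k)=0$. So $\nabla$ preserves $\cZ$. It is flat because $J(e_1,e_2,z)=0$, and $\cK$ acts trivially. Next, $\dd\omega(e_0,e_1,z)=0$ reads
$$\rho(e_0)\omega(z,e_1)-\rho(e_1)\omega(z,e_0)-\omega(z,[e_0,e_1])=\omega(\nabla_{e_0}z,e_1)-\omega(\nabla_{e_1}z,e_0).$$
This says that $\vartheta$ is a cocycle for the dual representation, and \eqref{eq:chain} follows from the Leibniz rule. \qed

\medskip
By \eqref{eq:chain}, the spaces
$$\tC^{n+1}(\cS)=\{\varphi\in\Omega^n(\cF,\cZ)\mid\vartheta\wedge\varphi=0\},\qquad n\geq0,$$
form a complex under $\delta$, which depends only on $\cS$. We denote its cohomology by $\tH^\bullet(\cS)$. The degrees are shifted so as to agree with \cite{LSB}.

\begin{lem}\label{lem:J}
The Jacobiator $J$ is a cocycle in $\tC^4(\cS)$.
\end{lem}
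\pf By definition, $J$ takes values in $\cK$ and vanishes when an argument lies in $\cK$. Put $e_0=k\in\cK$ in \eqref{eq:bianchi} and \eqref{eq:d2}. Since $\dd\omega=0$, we get $[k,J(e_1,e_2,e_3)]=0$ and $\omega(J(e_1,e_2,e_3),k)=0$. Hence $J\in\Omega^3(\cF,\cZ)$. For arbitrary $e_0$, the same two identities say that $\delta J=0$ and $\vartheta\wedge J=0$. \qed

\begin{lem}\label{lem:twist}
The twisted brackets with skeleton $\cS$ are exactly the brackets $[\cdot,\cdot]'=[\cdot,\cdot]+\varphi$ with $\varphi\in\tC^3(\cS)$. Moreover, $J'=J+\delta\varphi$.
\end{lem}
\pf If $[\cdot,\cdot]'$ has skeleton $\cS$, the difference $\varphi$ is a tensor with values in $\cK$ which vanishes when an argument lies in $\cK$. Since $\nabla$ is flat for both brackets, $[\varphi(e_1,e_2),k]=0$ for all $k\in\cK$. Since $\omega$ is closed for both,
\begin{equation}\label{eq:cyc}
\omega(\varphi(e_1,e_2),e_3)+c.p.=0.
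\end{equation}
Taking $e_3\in\cK$, we see that $\varphi$ has values in $\cZ$, and then \eqref{eq:cyc} says that $\varphi\in\tC^3(\cS)$. Conversely, for $\varphi\in\tC^3(\cS)$ the bracket $[\cdot,\cdot]'$ is an almost Lie algebroid bracket, and $\omega$ remains closed by \eqref{eq:cyc}. The terms of $J'$ which are quadratic in $\varphi$ vanish, so
$$(J'-J)(e_1,e_2,e_3)=\nabla_{e_1}\varphi(e_2,e_3)+\varphi(e_1,[e_2,e_3])+c.p.=\delta\varphi(e_1,e_2,e_3).$$
In particular, $[\cdot,\cdot]'$ is $\cK$-twisted, and its skeleton is $\cS$. \qed

\begin{thm}\label{thm:main}
Let $\cS$ be any skeleton.
\begin{itemize}
\item[\rm(i)] The class $o(\cS)=[J]\in\tH^4(\cS)$ depends only on $\cS$. It vanishes if and only if $\cS$ has a realization.
\item[\rm(ii)] If $o(\cS)=0$, then $\tH^3(\cS)$ acts freely and transitively on the equivalence classes of realizations. The class of a cocycle $\varphi$ sends $\star$ to the multiplication $\star'$ given by
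\begin{equation}\label{eq:action}
\omega(e_1\star'e_2,e_3)=\omega(e_1\star e_2,e_3)+\omega(\varphi(e_1,e_3),e_2).
\end{equation}
\end{itemize}
\end{thm}
\pf By Lemmas \ref{lem:J} and \ref{lem:twist}, $o(\cS)$ is well defined. By Theorem \ref{thm:twisted}, the realizations correspond to the solutions $\varphi\in\tC^3(\cS)$ of $\delta\varphi=-J$. This proves (i), and shows that the cocycles in $\tC^3(\cS)$ act freely and transitively on the realizations. Formula \eqref{eq:action} follows from \eqref{eq:inv}.

An equivalence from $[\cdot,\cdot]'$ to $[\cdot,\cdot]$ has the form $\Phi=\id+\tau$, where $\tau$ has values in $\cK$ and vanishes on $\cK$. For $k\in\cK$, the identities $\Phi[e,k]'=[\Phi e,k]$ and $\omega(\Phi e,k)=\omega(e,k)$ give $[\tau(e),k]=0$ and $\omega(\tau(e),k)=0$. Hence $\tau\in\Omega^1(\cF,\cZ)$. For any $\tau\in\Omega^1(\cF,\cZ)$, the map $\Phi=\id+\tau$ preserves $\rho$, has inverse $\id-\tau$, and satisfies
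\begin{equation}\label{eq:gauge}
\Phi^{-1}[\Phi e_1,\Phi e_2]=[e_1,e_2]+\delta\tau(e_1,e_2),\qquad\Phi^*\omega=\omega-\vartheta\wedge\tau.
\end{equation}
So two realizations are equivalent if and only if their brackets differ by $\delta\tau$ with $\tau\in\tC^2(\cS)$. \qed

\subsection{Regular skeleta}

Suppose that $\cK=\Gamma(K)$ for a subbundle $K$. Then $F=E/K$ is a Lie algebroid. After choosing a complement, we have $E=F\oplus K$ and
\begin{align}
\omega(x+k,y+l)&=b(x,y)+\vartheta(y)(k)-\vartheta(x)(l)+c(k,l),\label{eq:omega}\\
\nabla_{x+k}\,l&=\nabla_xl+[k,l]_K.\nonumber
\end{align}
Here $b\in\Omega^2(F)$, $\vartheta\in\Omega^1(F,K^*)$, $c\in\Gamma(\wedge^2K^*)$, $\nabla$ is an $F$-connection on $K$, and $[\cdot,\cdot]_K$ is a fibrewise skew-symmetric bracket.

\begin{pro}\label{pro:explicit}
Such data, with $\omega$ nondegenerate, define a skeleton if and only if the following conditions hold:
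\begin{itemize}
\item[\rm(i)] $[\cdot,\cdot]_K$ is a Lie bracket, $c$ is a fibrewise $2$-cocycle, and each $\nabla_x$ is a derivation;
\item[\rm(ii)] $(\nabla_xc)(k,l)=\vartheta(x)([k,l]_K)$;
\item[\rm(iii)] there exists $R\in\Omega^2(F,K)$ such that the curvature of $\nabla$ is $[R,\cdot\,]_K$, and
$$\dd^\nabla\vartheta=-c(R,\cdot),\qquad \dd b=\vartheta\wedge R.$$
\end{itemize}
In this case, $o(\cS)=[\dd^\nabla R]$.
\end{pro}
\pf The brackets inducing $[\cdot,\cdot]_F$ and $\nabla$ are
$$[x+k,y+l]=[x,y]_F+R(x,y)+\nabla_xl-\nabla_yk+[k,l]_K,\qquad R\in\Omega^2(F,K).$$
The vanishing of $J$ with three, two and one arguments in $K$ is, respectively, the Jacobi identity, the derivation property and the curvature condition. With no argument in $K$ we have $J=\dd^\nabla R$. The vanishing of $\dd\omega$ on $K$ is the cocycle condition for $c$, and the other components are
\begin{align*}
\dd\omega(x,k,l)&=(\nabla_xc)(k,l)-\vartheta(x)([k,l]_K),\\
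\dd\omega(x,y,k)&=-\dd^\nabla\vartheta(x,y)(k)-c(R(x,y),k),\\
\dd\omega(x_1,x_2,x_3)&=(\dd b-\vartheta\wedge R)(x_1,x_2,x_3).
\end{align*}
The proposition follows. \qed

\medskip
We call $\cS$ {\bf regular} if $\cK=\Gamma(K)$ and $\cZ=\Gamma(Z)$ for subbundles $K$ and $Z$, and {\bf transitive} if $\rho$ is surjective and $\cK=\ker\rho$. Let $\cS$ be regular. Since $\omega$ is nondegenerate, $\vartheta:F\to Z^*$ is surjective. Since $\vartheta$ is a cocycle, its kernel $G$ is a Lie subalgebroid of $F$. By \eqref{eq:chain}, the operator
$$\hat\delta(\beta,\varphi)=(\dd\beta-\vartheta\wedge\varphi,\delta\varphi),\qquad(\beta,\varphi)\in\Omega^n(F)\oplus\Omega^n(F,Z),$$
has square zero. It is the differential of a representation of $F$ on $\R\oplus Z$.

\begin{thm}\label{thm:les}
For a regular skeleton, there is a long exact sequence
$$\cdots\longrightarrow H^{n-1}(G)\stackrel{\partial}{\longrightarrow}\tH^{n+1}(\cS)\longrightarrow H^n(F,\R\oplus Z)\longrightarrow H^n(G)\stackrel{\partial}{\longrightarrow}\tH^{n+2}(\cS)\longrightarrow\cdots,$$
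where the unlabelled maps are induced by $\varphi\mapsto(0,\varphi)$ and $(\beta,\varphi)\mapsto\beta|_G$.

Every transitive skeleton is regular. In that case $G$ is a foliation of $M$, and $H^n(F,\R\oplus Z)=H^n(M,\cA)$, where $\cA$ is the locally constant sheaf, of rank $1+\rk Z$, of functions $f$ such that $Df$ is a parallel section of $Z$.
\end{thm}
\pf Let $I^n\subset\Omega^n(F)$ consist of the forms whose restriction to $G$ vanishes. Then $I^0=0$ and $I^{n+1}=\vartheta\wedge\Omega^n(F,Z)$. The chain map $(\beta,\varphi)\mapsto\beta|_G$ is surjective, with kernel $I^n\oplus\Omega^n(F,Z)$ in degree $n$. This kernel contains $0\oplus\tC^{n+1}(\cS)$ as a subcomplex. The quotient is $I^n\oplus I^{n+1}$ with differential $(\beta,\gamma)\mapsto(\dd\beta-\gamma,-\dd\gamma)$. It is acyclic, since a cocycle $(\beta,\dd\beta)$ is the coboundary of $(0,-\beta)$. This gives the exact sequence.

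In the transitive case, $F=TM$ and $\nabla$ is an ordinary connection on $K$. Its parallel transport preserves $[\cdot,\cdot]_K$, and hence the centers of the fibres. If $z$ and $k$ are parallel along a path and $z$ is central, then $c(z,k)$ is constant by Proposition \ref{pro:explicit} (ii). So the central elements of $\ker c$ form a parallel subbundle $Z$, and $\cZ=\Gamma(Z)$. Finally, $\hat\delta(f,z)=0$ means that $z=Df$ and that $z$ is parallel. The last claim is therefore de Rham's theorem for the flat bundle $\R\oplus Z$. \qed

\medskip
The group $H^1(G)$ may be infinite-dimensional. Over a compact base, it does not affect the isomorphism type.

\begin{cor}
Let $\cS$ be regular and $M$ compact. Two realizations whose difference maps to zero in $H^2(F,\R\oplus Z)$ are isomorphic. In particular, the realizations of a transitive skeleton over $M$ depend, up to isomorphism, on at most $\dim H^2(M,\cA)<\infty$ parameters.
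\end{cor}
\pf By assumption, the brackets differ by $\delta\tau$, where $\tau\in\Omega^1(F,Z)$ and $\vartheta\wedge\tau=\dd\lambda$ for some $\lambda\in\Omega^1(F)$. By \eqref{eq:gauge}, the forms $\omega+t\,\dd\lambda=(\id-t\tau)^*\omega$ are all nondegenerate, and $\id+\tau$ is an isomorphism from $(E,[\cdot,\cdot]+\delta\tau,\omega)$ to $(E,[\cdot,\cdot],\omega+\dd\lambda)$. Moser's argument finishes the proof. \qed

\medskip
For isotropic ideals, the conditions of Proposition \ref{pro:explicit} become very simple. A {\bf reduction datum} $(F,K,\vartheta,\omega_G)$ consists of a Lie algebroid $F$, a representation $K$ of $F$, a fibrewise surjective 1-cocycle $\vartheta:F\to K^*$, and a symplectic form $\omega_G$ on the Lie algebroid $G=\ker\vartheta$.

\begin{thm}\label{thm:iso}
A pre-symplectic algebroid $E$ with an isotropic subbundle $K$ such that $\Gamma(K)$ is an ideal determines a reduction datum, with $F=E/K$ and $G=K^\perp/K$. Every reduction datum determines a regular skeleton $\cS$ with $Z=K$ and $o(\cS)=\partial[\omega_G]$. It comes from a pre-symplectic algebroid if and only if $[\omega_G]$ lies in the image of
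$$H^2(F,\R\oplus K)\longrightarrow H^2(G).$$
In that case, these algebroids form an affine space over $\tH^3(\cS)$, up to isomorphisms inducing the identity on $K$ and $F$.
\end{thm}
\pf When $c=0$, the form \eqref{eq:omega} is nondegenerate if and only if $\vartheta:F\to K^*$ is surjective and $\omega_G=b|_G$ is nondegenerate. Proposition \ref{pro:explicit} (ii) then forces $K$ to be abelian, so $Z=K$. By (iii), $\nabla$ is flat, $\vartheta$ is a cocycle and $\omega_G$ is closed.

Conversely, extend $\omega_G$ to $b\in\Omega^2(F)$. Then $\dd b\in I^3$, so $\dd b=\vartheta\wedge R$ for some $R$, and Proposition \ref{pro:explicit} gives a skeleton. Any other extension is $b+\vartheta\wedge\tau$ with $\tau\in\Omega^1(F,K)$, and $\id+\tau$ identifies the two skeleta. Since $\hat\delta(b,R)=(0,\delta R)$, we have $\partial[\omega_G]=[\delta R]=o(\cS)$. Now apply Theorems \ref{thm:main} and \ref{thm:les}. \qed

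\begin{cor}\label{cor:lag}
The quotient of a pre-symplectic algebroid by a Lagrangian subbundle whose sections form an ideal is a left-symmetric algebroid. For every left-symmetric algebroid $F$, the equivalence classes of such extensions of $F$ are classified by $\tH^3(F)\cong H^2(F,\R\oplus F^*)$.
\end{cor}
\pf Here $G=0$ and $\vartheta$ identifies $K$ with $F^*$. The cocycle condition says that the flat connection on $F$ dual to $\nabla$ is torsion-free. By \eqref{eq:inv} with $e_3\in\Gamma(K)$, this connection is the multiplication induced by $\star$. The choice $b=0$, $R=0$ is a realization, and $\tH^3(\cS)=\tH^3(F)$ by definition. The last isomorphism comes from Theorem \ref{thm:les}. \qed

\begin{rmk}
Over a point, Corollary \ref{cor:lag} recovers the classification of Lagrangian extensions in \cite{BC}. For $F=T_\nabla M$, it recovers the classification of exact pre-symplectic algebroids in \cite{LSB}, and identifies $\tH^3(T_\nabla M)$ with the second cohomology of the sheaf of affine functions. For $F=TM$, Theorem \ref{thm:iso} is an infinitesimal analogue of the theorem of Dazord and Delzant \cite{DD} on isotropic realizations.
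\end{rmk}

\begin{ex}{\rm
Let $M=S^2\times(0,\infty)$, with coordinate $t$ on the second factor. Take $F=TM$, the trivial representation $K=M\times\R$, $\vartheta=\dd t$ and $\omega_G=f(t)\sigma$, where $\sigma$ is an area form on $S^2$ and $f>0$. If $\hat\delta(\beta,\varphi)=0$ in degree two, then
$$\frac{d}{dt}\int_{S^2\times\{t\}}\beta=\int_{S^2\times\{t\}}\varphi$$
is independent of $t$. Conversely, if $f$ is affine, then $(f\sigma,f'\sigma)$ is a cocycle. Therefore, $o(\cS)=0$ if and only if $f''=0$.}
\end{ex}

\section{Local classification of pre-symplectic algebroids}

In this section, we classify the germs of arbitrary pre-symplectic algebroids and give two applications.

\subsection{Local invariants}

Let $A\to N$ be the germ at $m$ of a Lie algebroid whose anchor vanishes at $m$. Working with germs of forms, put
$$H^2(A;m)=\{c\in\Omega^2(A)\mid\dd c=0\}\big/\{\dd\lambda\mid\lambda\in\Omega^1(A),\ \lambda_m=0\}.$$
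Since $\lambda_m=0$ implies $(\dd\lambda)_m=0$, the class $[c]$ determines the value $c_m$.

A {\bf slice} of a pre-symplectic algebroid $E$ at $m$ is a submanifold $N\ni m$ with $T_mM=T_mN\oplus\rho(E_m)$. It gives a triple $(A,[c],r)$, where
$$A=\rho^{-1}(TN),\qquad [c]=[\omega|_A]\in H^2(A;m),\qquad 2r=\rk\pi_m.$$

\begin{thm}\label{thm:local}
This construction is a bijection from isomorphism classes of germs of pre-symplectic algebroids onto isomorphism classes of triples $(A,[c],r)$, where $A$ is a Lie algebroid germ with anchor vanishing at $m$, $[c]\in H^2(A;m)$, and $r\geq0$ is an integer. The germ corresponding to $(A,[c],r)$ is $A\times T\R^{q+2r}$ at $(m,0)$, with
\begin{equation}\label{eq:model}
\omega=c+\sum_{i=1}^q\dd(p_i\alpha^i)+\sum_{j=1}^r\dd x_j\wedge\dd y_j.
\end{equation}
Here $(p,x,y)$ are the coordinates of $\R^{q+2r}$, and $\alpha^1,\dots,\alpha^q\in\Gamma(A^*)$ restrict to a basis of $(\ker c_m)^*$.
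\end{thm}
\pf First we show that the triple is independent of the slice. By the splitting theorem, we may take $E=A\times TV$. Let $\mathrm{pr}:E\to A$ be the projection and $c$ the restriction of $\omega$ to $A$ over $N\times0$. Let $h_t$ be the endomorphism of $E$ induced by multiplication by $t$ on $V$, and $\varepsilon\in\Gamma(E)$ the Euler vector field of $V$. Cartan's formula gives
\begin{equation}\label{eq:homotopy}
\omega=\mathrm{pr}^*c+\dd\lambda,\qquad\lambda=\int_0^1t^{-1}h_t^*(\iota_\varepsilon\omega)\,dt.
\end{equation}
Since $\varepsilon$ vanishes along $N\times0$, the form $\lambda$ is smooth and vanishes there. Any other slice is the graph of a map $g:N\to V$ with $g(m)=0$. The map $j(a)=(a,Tg(\rho(a)))$ is an isomorphism from $A$ onto the Lie algebroid of that slice, and $\mathrm{pr}\circ j=\id$. By \eqref{eq:homotopy}, $j^*\omega=c+\dd j^*\lambda$ represents $[c]$.

Put $\g=A_m=\ker\rho_m$. The space $\g^\perp$ consists of the values $(Df)_m$ and has dimension $\dim V$. The restriction of $\omega$ to it has rank $2r$ and kernel $\g\cap\g^\perp=\ker c_m$. Hence
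\begin{equation}\label{eq:dim}
\dim V=\dim\ker c_m+2r.
\end{equation}

Next we prove surjectivity. The form \eqref{eq:model} is closed, and its value at $(m,0)$ is $c_m+\sum\dd p_i\wedge\alpha^i+\sum\dd x_j\wedge\dd y_j$. This is nondegenerate, because the common kernel of the $\alpha^i_m$ is a complement of $\ker c_m$ in $\g$. The restriction of \eqref{eq:model} to $A$ is $c$. By \eqref{eq:dim}, the triple of this model is $(A,[c],r)$.

Finally, consider two germs with isomorphic triples. By the splitting theorem and \eqref{eq:dim}, we may regard them as symplectic forms $\omega_0,\omega_1$ on the same $E=A\times TV$, whose restrictions to $A$ have the same class. In particular, they agree on $\g$. By Witt's extension theorem, the identity of $\g$ extends to a linear automorphism $Q$ of $E_m=\g\oplus V$ with $Q^*(\omega_1)_m=(\omega_0)_m$. Write
$$Q(a,w)=\Big(a+\sum_iw^ia_i(m),\,Lw\Big),$$
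where $L\in GL(V)$, $a_i\in\Gamma(A)$, and $w^i=v^i(w)$ for linear coordinates $v^i$ on $V$. The section $s=\sum v^ia_i$ vanishes along $N\times0$, and there we have $[s,e]=-\sum\rho(e)(v^i)a_i$. So its time-one flow fixes $N\times0$, and acts on the fibres over it by $(a,w)\mapsto(a+\sum w^ia_i,w)$. Composing this flow with $\id_A\times TL$, we obtain an automorphism of the germ $E$ which is the identity on $A$ and equals $Q$ at $m$.

After pulling back $\omega_1$ by this automorphism, we have $(\omega_1)_m=(\omega_0)_m$, and the restrictions to $A$ are unchanged. By \eqref{eq:homotopy} and the equality of the classes, $\omega_1-\omega_0=\dd\mu$ with $\mu_m=0$. The forms $\omega_0+t\,\dd\mu$, $0\leq t\leq1$, are nondegenerate near $m$, and the sections in Moser's argument vanish at $m$. So their flow fixes $m$, exists near $m$ up to time one, and pulls $\omega_1$ back to $\omega_0$. \qed

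\medskip
The anchor is surjective at $m$ exactly when $N$ is a point, and then $H^2(A;m)$ is the space of 2-cocycles of $\g$. This gives the following special case.

\begin{cor}\label{cor:trans}
Germs of pre-symplectic algebroids with surjective anchor are classified by isomorphism classes of triples $(\g,c,r)$, where $\g$ is a finite-dimensional Lie algebra, $c$ is a $2$-cocycle on $\g$ and $r\geq0$. The base has dimension $\dim\ker c+2r$, and the induced Poisson structure has rational coefficients in the coordinates of \eqref{eq:model}.
\end{cor}

\subsection{Applications}

If a Poisson structure vanishes at $m$, its linear part is the Lie algebra structure on $T_m^*M$ given by $[d_mf,d_mg]=d_m\{f,g\}$. The abelian ideal in the next proof was used by Rankin \cite{Rankin} for almost injective anchors.

\begin{thm}\label{thm:poisson}
Let $\pi$ be a smooth Poisson structure which vanishes at $m$ and has semisimple linear part. Then $\pi$ is induced by a pre-symplectic algebroid near $m$ if and only if it is smoothly linearizable at $m$.
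\end{thm}
\pf Suppose that $\pi$ is induced by $E=A\times TV$. Let $\mathcal I$ be the ideal of functions vanishing on $\{m\}\times V$. The anchor is tangent to this submanifold, so $Df$ vanishes on it for all $f\in\mathcal I$. Hence $\{\mathcal I,\CM\}\subset\mathcal I$ and $\{\mathcal I,\mathcal I\}\subset\mathcal I^2$. Thus $d_m\mathcal I$ is an abelian ideal of $T_m^*M$, of dimension $\dim N$. By semisimplicity, $N$ is a point. By Corollary \ref{cor:trans}, $\pi$ is real analytic in suitable smooth coordinates. Conn's theorem \cite{Conn} states that an analytic Poisson structure is analytically linearizable at a zero with semisimple linear part, so $\pi$ is linearizable.

The converse is well known, see \cite{LLSS}. In the model for $(\g,0,0)$, let $\{a_i\}$ be the basis dual to $\{\alpha^i\}$. Then $Dp_i=-a_i-\sum_j\langle p,[a_i,a_j]\rangle\partial_{p_j}$, so $\{p_i,p_j\}=\langle p,[a_i,a_j]\rangle$. \qed

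\begin{ex}{\rm
Weinstein \cite{Wei} constructed a smooth Poisson structure on $\R^3$ with linear part $\mathfrak{sl}(2,\R)$ at the origin which is not linearizable. By Theorem \ref{thm:poisson}, no symplectic Lie algebroid, of any rank, induces it on a neighborhood of the origin.}
\end{ex}

By Chu's theorem and Darboux's theorem, the brackets of a symplectic Lie algebra and of the tangent bundle of a symplectic manifold are locally commutators of left-symmetric algebroids. This does not extend to symplectic Lie algebroids.

\begin{pro}
There is a symplectic Lie algebroid over a neighborhood of $0\in\R^6$ whose bracket is not the commutator of a left-symmetric algebroid structure on any neighborhood of $0$.
\end{pro}
\pf A left-symmetric algebroid $E$ has a fibrewise faithful representation on $E\oplus\R$, given by $e\cdot(e',f)=(e\cdot e'+fe,\rho(e)f)$. So it is a subalgebroid of the Lie algebroid of the frame groupoid of $E\oplus\R$. Subalgebroids of integrable Lie algebroids are integrable \cite{MM}. Hence $E$ is integrable, and so is its restriction to any transversal. By Theorem \ref{thm:local} applied to $(A,0,0)$, it suffices to find a Lie algebroid $A$ of rank three over $\R^3$ whose anchor vanishes at $0$ and which is not integrable on any ball around $0$.

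Let $s$ be the radius on $\R^3=\mathfrak{so}(3)^*$. Multiply the linear Poisson structure by the smooth Casimir function $a(s)=e^{-1/s}(2+\sin s^{-2})$, and let $A$ be the cotangent Lie algebroid. By \cite{CF}, the monodromy group at radius $s>0$ is generated by the derivative of the symplectic area, which is a constant multiple of $s/a(s)$. Integrability requires these groups to be locally uniformly discrete, and this fails at an isolated critical point of $s/a(s)$. That function is analytic for $s>0$, and its logarithmic derivative
$$\frac1s-\frac1{s^2}+\frac{2\cos s^{-2}}{s^3(2+\sin s^{-2})}$$
changes sign arbitrarily close to $0$. So every ball around $0$ contains such a critical sphere. \qed

\end{document}
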